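# Stability of resonance-induced nonlinear bound states: general nonlinearities, degenerate resonances and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nonlinear Schrödinger / Gross–Pitaevskii equation (NLS/GP) with a compactly supported potential. For the cubic equation in one dimension, Turner and Weinstein gave stability criteria for the bound states induced by a non-degenerate resonance with a positive mode. We prove a criterion for every $C^{1,\alpha}$ nonlinearity that admits a soliton. For nonlinearities with a leading power we make it explicit and include degenerate resonances. The cubic power is a borderline: above it, every state induced by a non-degenerate resonance is unstable near the bifurcation point. In the cubic case our result corrects the earlier criterion for transmission resonances. We also prove the conjectured instability of the two-soliton states induced by full-line scattering resonances. Finally, for the cubic equation in three dimensions, we prove that a resonance near zero energy creates an interval of masses carried by orbitally stable states, although the linear operator has no bound state.

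## 1. Introduction

This article concerns the equation
$$
i\partial_t\Psi=H_V\Psi-g(\Psi),\qquad H_V=-\Delta+V,\qquad g(z)=f(|z|^2)z, \tag{1.1}
$$
where $V$ is real and compactly supported. A *nonlinear bound state* is a pair $(E,\psi)$, with $E<0$ and $\psi\neq0$ real and in the energy space $X$, such that
$$
(H_V-E)\psi=g(\psi). \tag{1.2}
$$
Its mass is $\mathcal N=\|\psi\|_{L^2}^2$. It is *orbitally stable* if, for each $\varepsilon>0$, all solutions starting sufficiently near $\psi$ in $X$ remain within $\varepsilon$ of $\{e^{i\theta}\psi\}$ for all $t\ge0$. Otherwise it is *unstable*.

Rose and Weinstein [RW] showed that stable states bifurcate from the ground state of $H_V$. Turner and Weinstein [TW1] found that in one dimension bound states also bifurcate, at positive mass, from resonances of $H_V$. In [TW2, Theorem 1.4] they gave stability criteria for these states when $g(z)=|z|^2z$. That theorem assumes a positive resonance mode, a non-degenerate resonance and a non-vertical bifurcation curve. Its proof uses the explicit spectral theory of Pöschl–Teller operators.

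Among the questions left open in [TW2] are:

- nonlinearities with no explicit soliton (Section 8);
- instability for scattering resonances on the full line (Remark 3.2);
- the "islands of stability" observed numerically in three dimensions, which motivated that work (Section 8).

We prove results on all three.

### 1.1. Resonance-induced states in one dimension

Let $V\in L^1$ be supported in $[-b,b]$, let $\gamma_\star>0$, and put $E_\star=-\gamma_\star^2$. A *resonance mode* solves
$$
H_VU_\star=E_\star U_\star,\qquad U_\star(x)=e^{\gamma_\star(x-b)}\quad(x\ge b),
$$
together with one of the following conditions.

- **(TR)** Transmission resonance: $U_\star\propto e^{\gamma_\star x}$ for $x\le-b$. Here $X=H^1(\mathbb R)$ and $I=(-\infty,b)$.
- **(SR)** Half-line scattering resonance: $U_\star(0)=0$. Here $X=H^1_0(\mathbb R_+)$ and $I=(0,b)$.
- **(SR$_2$)** Full-line scattering resonance: $U_\star\propto e^{-\gamma_\star x}$ for $x\le-b$. Here $X=H^1(\mathbb R)$.

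Let $n$ be the number of zeros of $U_\star$ in the open spatial domain. Thus $n=0$ means that the mode is positive. With $F(s)=2\int_0^sg$, we assume:

- **(G1)** $f$ is real and continuous, $f(0)=0$, and $g\in C^{1,\alpha}_{\rm loc}(\mathbb R^2;\mathbb R^2)$ for some $\alpha\in(0,1]$.
- **(G2)** $\gamma_\star^2s^2-F(s)$ has a first positive zero, and this zero is simple.

Under (G1), equation (1.1) is locally well posed in $X$ and conserves mass and energy [C]. Condition (G2) says exactly that the equation with $V=0$ has a soliton at $E_\star$ [BL]. For $E$ near $E_\star$ there is then a positive even soliton $\mathcal S(\cdot;E)$, with $\mathcal S'<0$ on $\mathbb R_+$. It is a $C^1$ function of $E$ with values in $H^2$. We write $M(E)$ for its mass.

**Definition 1.1.** The set $\Sigma_\delta$ of *resonance-induced states* consists of all bound states with
$$
|E-E_\star|<\delta,\qquad 0<q:=\psi(b)<\delta,\qquad \psi'(b)>0 .
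$$

These states contain a soliton far to the right of the potential. Up to sign, they include the branches of [TW1, TW2] near the bifurcation point. In Theorems 1.2–1.4 we assume (G1), (G2), and that $\delta$ is sufficiently small.

### 1.2. Summary of results

Our first criterion compares the slope of the bifurcation curve with that of the free soliton curve.

**Theorem 1.2 (Wedge criterion).** *In case (TR) or (SR), suppose that*
$$
\mathcal B_\star:=\int_IU_\star^2\,dx-\frac1{2\gamma_\star}\neq0 .
$$
*Then there is a $C^1$ curve of bound states $q\mapsto(E(q),\psi_q)$, with $E(q)\to E_\star$ as $q\to0$, which contains $\Sigma_\delta$. Let $\nu=d\mathcal N/dE\in\mathbb R\cup\{\infty\}$ be its slope at a state of $\Sigma_\delta$.*

1. *If $n=0$ and $M'(E)<\nu<0$, the state is orbitally stable.*
2. *If $\nu\notin(M'(E),0]$, the state is unstable, for every $n$.*

This applies to each state separately, and the limiting tangent may be vertical. For a criterion in terms of the resonance mode, assume also:

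- **(G3)** $g'(s)=(2\sigma+1)c\,|s|^{2\sigma}+o(|s|^{2\sigma})$ as $s\to0$ in $\mathbb R$, for some $\sigma>0$ and $c\in\mathbb R$.

Define
$$
m_\star=-M'(E_\star),\qquad 
\Omega_\star=2\sigma c\left(\frac1{(2\sigma+2)\gamma_\star}-\int_I|U_\star|^{2\sigma+2}dx\right). \tag{1.3}
$$

**Theorem 1.3 (Explicit criterion).** *Assume (G3) and case (TR) or (SR); $\mathcal B_\star$ may vanish. If $m_\star<0$, all states in $\Sigma_\delta$ are unstable. If $m_\star>0$, set*
$$
\Theta_\star=\begin{cases}0,&\sigma<1\ \text{ or }\ \mathcal B_\star=0,\\ 2\mathcal B_\star^2/m_\star,&\sigma=1,\\ +\infty,&\sigma>1\ \text{ and }\ \mathcal B_\star\ne0.\end{cases}
$$

1. *If $n=0$ and $\Omega_\star>\Theta_\star$, all states in $\Sigma_\delta$ are orbitally stable.*
2. *If $\Omega_\star<\Theta_\star$, all states in $\Sigma_\delta$ are unstable, for every $n$.*

For $g=|z|^{2\sigma}z$ with $1<\sigma<2$, the free soliton is stable, yet the states induced by any non-degenerate resonance are unstable.

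For the cubic equation, $\Theta_\star=\gamma_\star\mathcal B_\star^2$. In case (SR) this agrees with [TW2]. In case (TR) it does not: the region $\mathsf S_1^{\rm TR}$, classified there as stable, is unstable. Section 3.2 locates the discrepancy and gives an example.

**Theorem 1.4 (Two-soliton states).** *In case (SR$_2$), all states in $\Sigma_\delta$ are unstable.*

This proves the conjecture in [TW2, Remark 3.2], with no assumption of symmetry, positivity or non-degeneracy.

We turn to the cubic equation in $X=H^1(\mathbb R^3)$, where the positive free solitons are all unstable. Let $V_0$ and $W$ be real, bounded and compactly supported, not necessarily radial. Assume that $H_{V_0}$ has a zero-energy resonance with a positive mode, normalized by
$$
H_{V_0}U_0=0,\qquad U_0>0,\qquad \lim_{|x|\to\infty}|x|U_0(x)=1,\qquad \int WU_0^2=4\pi. \tag{1.4}
$$
For example, $V_0$ may be any bounded, compactly supported well at the depth where binding begins, and $W$ a multiple of $-V_0$. Put
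$$
\mathcal N_\star=\frac{8\pi^2}{\int U_0^4},\qquad \beta=\frac{3\mathcal N_\star}{\pi}.
$$

**Theorem 1.5 (Island of stability in $\mathbb R^3$).** *Let $g(z)=|z|^2z$ and $V=V_0+\tau W$. There are $\kappa_0>\tau_0>0$ and $\mathcal N_1>\mathcal N_\star$ such that the following holds for $0\le\tau\le\tau_0$.*

1. *$H_V\ge0$, and $H_V$ has a resonance at $-i\gamma$, with $\gamma=\tau+O(\tau^2)$.*
2. *There is a real-analytic curve of positive bound states $(-\kappa^2,\psi_\kappa)$, $\tau<\kappa<\kappa_0$, with*
$$
\frac{\mathcal N(\kappa)}{\mathcal N_\star}=1+\frac\tau\kappa+\beta\kappa\log\frac1\kappa+O\Big(\kappa+\tau\log\frac1\kappa\Big). \tag{1.5}
$$
3. *If $\tau=0$, all these states are orbitally stable.*
4. *If $\tau>0$, then $\mathcal N$ has exactly one critical point $\kappa_c$. The states are unstable for $\kappa<\kappa_c$ and orbitally stable for $\kappa>\kappa_c$. Every mass in $(\mathcal N(\kappa_c),\mathcal N_1)$ is carried by a stable state, and as $\tau\to0$,*
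$$
\kappa_c^2\sim\frac{2\tau}{\beta\log(1/\tau)},\qquad \frac{\mathcal N(\kappa_c)}{\mathcal N_\star}-1\sim\sqrt{2\beta\tau\log(1/\tau)}. \tag{1.6}
$$

**Remark 1.6 (Methods and related work).** In one dimension we cut the domain at $x=b$ and reduce the constrained Morse index exactly to that of a $2\times2$ matrix. Counting eigenvalues through Dirichlet-to-Neumann maps is an established technique; see [CJM], and [KNP] for nonlinear versions on graphs. Matching to an exterior soliton is taken from [TW1], which also indicates the existence theory for general $f$. The wedge appears, for the cubic equation, in [TW2, Remark 4.3]. For a repulsive delta potential, instability of two-humped states was proved in [LFFKS].

In three dimensions, finite wells were studied by variational approximation and numerically in [A]. A formal expansion about a zero-energy mode was used for the defocusing equation on a non-zero background in [MYG]. Part 1 of Theorem 1.5 is classical threshold behavior [KS].

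### 1.3. Outline of the paper

Section 2 recalls the stability theory we need. Section 3 derives Theorems 1.2 and 1.3 from three propositions. Section 4 proves these propositions and Theorem 1.4. Section 5 proves Theorem 1.5, and Section 6 lists what remains open.

## 2. Review of orbital stability theory

The linearized operators at a bound state are
$$
L_+=H_V-E-g'(\psi),\qquad L_-=H_V-E-f(\psi^2).
$$
Both have essential spectrum $[-E,\infty)$, and $L_-\psi=0$. Let $Q$ be the quadratic form of $L_+$ on the real functions in $X$. We write $n_-$ for the negative index of an operator or form, and set
$$
p=n_-\big(Q|_{\psi^\perp}\big),
$$
with orthogonality taken in $L^2$. In one dimension $\ker L_-=\mathbb R\psi$, and by Sturm's theorem $n_-(L_-)$ is the number of interior zeros of $\psi$.

**Theorem 2.1.**

1. *([W, GSS1]) If $L_-\ge0$, $\ker L_-=\mathbb R\psi$, and $Q$ is positive definite on $\psi^\perp$, the state is orbitally stable.*
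2. *In one dimension, under (G1), the state is unstable if $p>n_-(L_-)$.*
3. *([GSS1]) On a smooth curve $E\mapsto\psi$ of bound states of the cubic equation in $\mathbb R^3$, suppose that $L_-\ge0$, $\ker L_-=\mathbb R\psi$, $n_-(L_+)=1$ and $\ker L_+=\{0\}$. Then the state is orbitally stable if $d\mathcal N/dE<0$ and unstable if $d\mathcal N/dE>0$.*

Part 2 is the Grillakis–Jones criterion [G, J], followed by a passage from linear to orbital instability. Since our $V$ and $g$ have little regularity, we prove it in Appendix A.

## 3. Main stability theorems in one dimension

### 3.1. Strategy and proofs of Theorems 1.2 and 1.3

In this section we are in case (TR) or (SR). Asymptotic notation refers to $(q,E)\to(0,E_\star)$ with $q>0$. Subscripts on $R$ and $N$ denote derivatives.

**Proposition 3.1 (Reduction).** *There are $C^1$ functions $R(q,E)$ and $N(q,E)$ near $(0,E_\star)$, with $R(0,E)=0$, such that the states in $\Sigma_\delta$ correspond bijectively to the zeros of $R$ with $0<q<\delta$ and $|E-E_\star|<\delta$. The mass of such a state is $N(q,E)$. Moreover,*
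$$
N_q=-2R_E,\qquad R_q=o(1),\qquad R_E=-q(\mathcal B_\star+o(1)),\qquad N_E=M'(E)+O(q^2). \tag{3.1}
$$

**Proposition 3.2 (Exact index formula).** *At a state in $\Sigma_\delta$, let*
$$
\mathbb K=\begin{pmatrix}R_q&R_E\\ R_E&-\tfrac12N_E\end{pmatrix}.
$$
*Then $n_-(L_-)=n$ and $p=n+n_-(\mathbb K)$. The form $Q|_{\psi^\perp}$ has the same nullity as $\mathbb K$.*

**Proposition 3.3 (Leading power).** *Assume (G3), and put $\rho(E)=R_q(0,E)$. Then*
$$
\partial_q(R/q)=q^{2\sigma-1}(\Omega_\star+o(1)),\qquad R/q=\rho(E)+q^{2\sigma}\Big(\frac{\Omega_\star}{2\sigma}+o(1)\Big). \tag{3.2}
$$
*On $\{R=0\}$ we have $R_q=q^{2\sigma}(\Omega_\star+o(1))$. If $\mathcal B_\star=0$, then also $R_E^2=O(q^{2\sigma+2})$ there.*

Proposition 3.2 and Theorem 2.1 give the following rule.

> **(K)** A state in $\Sigma_\delta$ is orbitally stable if $n=0$ and $\mathbb K$ is positive definite. It is unstable if $\mathbb K$ has a negative eigenvalue.

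**Proof of Theorem 1.2.** The function $R/q=\int_0^1R_q(sq,E)\,ds$ tends to zero at $(0,E_\star)$. Its $E$-derivative is $-\mathcal B_\star+o(1)$. So for each small $q>0$ it has a unique zero $E(q)$ near $E_\star$. We have $E(q)\to E_\star$ and $E'(q)=-R_q/R_E$.

If $R_q=0$, then $E'(q)=0$ and $d\mathcal N/dq=-2R_E\neq0$, so $\nu=\infty$. In this case $\det\mathbb K=-R_E^2<0$.

If $R_q\ne0$, then
$$
\nu=N_E+\frac{2R_E^2}{R_q}=-\frac{2\det\mathbb K}{R_q},\qquad 
\nu-M'(E)=\frac{q^2}{R_q}\big(2\mathcal B_\star^2+o(1)\big).
$$
The last equality uses $R_q=o(1)$ and $N_E-M'=O(q^2)$. Thus $\nu-M'(E)$ is non-zero and has the sign of $R_q$.

If $M'(E)<\nu<0$, then $R_q>0$ and $\det\mathbb K>0$, so $\mathbb K$ is positive definite. If $\nu<M'(E)$, then $R_q<0$. If $\nu>\max(M'(E),0)$, then $\det\mathbb K<0$. Rule (K) completes the proof. ∎

**Proof of Theorem 1.3.** The lower right entry of $\mathbb K$ tends to $m_\star/2$. This settles the case $m_\star<0$.

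If $m_\star>0$, then $\mathbb K$ is positive definite when $\det\mathbb K>0$ and indefinite when $\det\mathbb K<0$. Propositions 3.1 and 3.3 give
$$
\det\mathbb K=q^{2\sigma}\big(\tfrac12m_\star\Omega_\star+o(1)\big)-R_E^2,\qquad R_E^2=q^2(\mathcal B_\star^2+o(1)).
$$

- If $\sigma<1$ or $\mathcal B_\star=0$, then $R_E^2=o(q^{2\sigma})$, so $q^{-2\sigma}\det\mathbb K\to\frac12m_\star\Omega_\star$.
- If $\sigma=1$, then $q^{-2}\det\mathbb K\to\frac12m_\star\Omega_\star-\mathcal B_\star^2$.
- If $\sigma>1$ and $\mathcal B_\star\neq0$, then $q^{-2}\det\mathbb K\to-\mathcal B_\star^2$.

In each case (K) gives the assertion. ∎

### 3.2. Comparison with the criterion of Turner and Weinstein

Take the cubic equation in case (TR). The paper [TW2] normalizes the mode to equal $1$ at $-b$. Its quantity $\Omega_\star^{\rm TR}$ is related to (1.3) by
$$
\Omega_\star^{\rm TR}=\frac{\Omega_\star}{U_\star(-b)^4}+\frac3{4\gamma_\star}.
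$$
Theorem 1.4 and Corollary 4.1 of [TW2] assert stability when $0<\Omega^{\rm TR}_\star<3/(4\gamma_\star)$. In that range $\Omega_\star<0$, and Theorem 1.3 gives instability. The same applies to the alternative $U_\star(b)\le U_\star(-b)$ in [TW2, Corollary 4.4], because then
$$
\Omega_\star=\frac{1-U_\star(-b)^4}{2\gamma_\star}-2\int_{-b}^bU_\star^4<0 .
$$

The difference arises in Claim (1a) of [TW2, Section 5.1]. In the notation used there, the left logarithmic derivative contains the term
$$
\lambda_0(1-t_L^2)\frac{-3m+6t_L}{m^2-1-3mt_L+3t_L^2}=-\frac{3\varepsilon}{4\gamma_\star}+O(\varepsilon^2+\varepsilon|\mu|).
$$
This term is missing from the subsequent expansion of $w^L_{\rm out}$. Restoring it replaces $\Omega^{\rm TR}_\star$ by $\Omega^{\rm TR}_\star-3/(4\gamma_\star)$ in the formula for the translation eigenvalue.

As a check, take $V=0$, where that eigenvalue vanishes. Then $\Omega_\star=0$, whereas $\Omega_\star^{\rm TR}=3/(4\gamma_\star)$.

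For examples, take $\zeta\in C_c^\infty(e^{-2\gamma_\star b},1)$ and small $t>0$, and define
$$
\frac{U_\star'}{U_\star}=\frac{\gamma_\star}{1-t\gamma_\star\zeta(U_\star^2)},\qquad U_\star(b)=1,\qquad V=\frac{U_\star''}{U_\star}-\gamma_\star^2 .
$$
Then $V\in C_c^\infty(-b,b)$, and $U_\star$ is a positive (TR) mode. The substitution $s=U_\star^2$ gives
$$
\mathcal B_\star=-\frac t2\int\zeta\,ds,\qquad \Omega_\star=t\int s\,\zeta\,ds .
$$

**Example 3.4 (An unstable branch in $\mathsf S_1^{\rm TR}$).** Let $\zeta\le0$, $\zeta\not\equiv0$. For small $t$ all hypotheses of [TW2, Theorem 1.4] hold, and $0<\Omega_\star^{\rm TR}<3/(4\gamma_\star)$. By Theorem 1.3 the branch is unstable.

**Example 3.5 (Stable states from a degenerate resonance).** Let $\int\zeta=0$, with $\zeta$ changing sign once, from negative to positive. Then $\mathcal B_\star=0$ and $\Omega_\star>0$. In particular $\rho(E_\star)=\rho'(E_\star)=0$; see (4.4).

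The Born approximation gives, uniformly for complex $\kappa$ near $\gamma_\star$,
$$
\rho(-\kappa^2)=\int Ve^{2\kappa(x-b)}dx+O(t^2)=t\gamma_\star(\gamma_\star-\kappa)\int\zeta(s)\,s^{\kappa/\gamma_\star-1}ds+O(t^2).
$$
Since $\int\zeta\log s\,ds>0$, we get $\rho''(E_\star)<0$ for small $t$. By (3.2) there is exactly one state for each $E\ne E_\star$ close to $E_\star$. Two branches therefore leave the bifurcation point, and both are stable.

## 4. Proofs of Propositions 3.1–3.3 and Theorem 1.4

### 4.1. The shape of the states

Let $(E,\psi)\in\Sigma_\delta$ and $\kappa=\sqrt{-E}$. On each exterior half-line,
$$
\psi'^2=\kappa^2\psi^2-F(\psi),
$$
and $\psi$ is a translate of $\pm\mathcal S$. In particular $\psi=\mathcal S(\cdot-y;E)$ on $(b,\infty)$ with $y>b$, and $\psi'(b)/q\to\gamma_\star$ as $\delta\to0$.

The function $u=\psi/q$ solves $u''=(V-E-f(q^2u^2))u$. By continuous dependence on the data at $b$, it converges to $U_\star$ in $C^1[-b,b]$, or in $C^1[0,b]$ in case (SR).

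The zeros of $U_\star$ are simple, so $\psi$ has exactly $n$ interior zeros. Hence in all three cases
$$
n_-(L_-)=n. \tag{4.1}
$$

The sign of $\psi'/\psi$ at $-b$ locates the center of the left translate. It lies in $(-\infty,-b)$ in case (SR$_2$), and to the right of $-b$ in case (TR).

A soliton tail that omits the center and has small end value $a$ satisfies $\gamma_\star/2\le|\mathcal S'/\mathcal S|\le2\gamma_\star$. Its $H^1$ norm is therefore $O(a)$. Thus $\|\psi\|_{H^1(I)}=O(q)$ in cases (TR) and (SR).

Finally, $\mathcal S'(\cdot-y)$ is the decaying solution of $L_+\phi=0$ on $(b,\infty)$. It has one zero there and does not vanish at $b$. By Sturm's theorem,
$$
Q|_{H_0^1(b,\infty)}\ \text{ is non-degenerate and has negative index }1. \tag{4.2}
$$

### 4.2. Reduction; proof of Proposition 3.1

Let $X_I$ be the space of restrictions to $I$ of real functions in $X$, and let $X_I^0$ be its subspace of functions vanishing at $b$.

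The form of $H_V-E_\star$ on $X_I^0$ is a compact perturbation of a coercive form. An element of its kernel would be a multiple of $U_\star$, and $U_\star(b)\ne0$. The form is therefore invertible. By Sturm's theorem its negative index is $n$.

The implicit function theorem gives a unique small solution $w(\cdot;q,E)\in X_I$ of
$$
(H_V-E)w=g(w)\ \text{ on }I,\qquad w(b)=q .
$$
It is $C^1$ in $(q,E)$ and vanishes for $q=0$. By the equation, $w'(b)$ is also $C^1$ in $(q,E)$.

Let $w_0$ be the corresponding solution for $V=0$ on $(-\infty,b)$. For small $q>0$, define $y(q,E)>b$ by $\mathcal S(b-y;E)=q$. By uniqueness, $w_0=\mathcal S(\cdot-y;E)$. Set
$$
R=w'(b)-w_0'(b),\qquad N=M(E)+\int_Iw^2-\int_{-\infty}^bw_0^2 .
$$

Let $\psi_{q,E}\in X$ equal $w$ on $I$ and $\mathcal S(\cdot-y;E)$ on $(b,\infty)$. Its mass is $N$, and it solves (1.2) exactly when $R=0$. By Section 4.1 and the uniqueness of $w$, every state in $\Sigma_\delta$ arises in this way.

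Write $\phi=\partial_qw$, $\chi=\partial_Ew$ and $L=H_V-E-g'(w)$. Then
$$
L\phi=0,\quad\phi(b)=1;\qquad L\chi=w,\quad\chi(b)=0;\qquad Lw=g(w)-wg'(w).
$$
Pairing the last two equations with $\phi$ and integrating by parts gives
$$
\chi'(b)=-\int_Iw\phi,\qquad q\phi'(b)-w'(b)=\int_I\phi\,\big(g(w)-wg'(w)\big). \tag{4.3}
$$
The same identities hold for $w_0$ and its derivatives $\phi_0,\chi_0$. Hence
$$
R_E=-\int_Iw\phi+\int_{-\infty}^bw_0\phi_0=-\tfrac12N_q .
$$

As $(q,E)\to(0,E_\star)$, both $\phi$ and $w/q$ tend to $U_\star$ in $H^1(I)$. Likewise $\phi_0$ and $w_0/q$ tend to $e^{\gamma_\star(x-b)}$. Thus $R_E/q\to-\mathcal B_\star$ and $R_q\to U_\star'(b)-\gamma_\star=0$.

Uniform invertibility of $L$ on $X_I^0$ gives $\|\chi\|_{H^1}=O(q)$, and similarly for $\chi_0$. So $N_E=M'+O(q^2)$. ∎

### 4.3. The index formula; proof of Proposition 3.2

The value of $n_-(L_-)$ is given by (4.1). Let $X_D=\{u\in X:u(b)=0\}$. On $X_I^0$, the form $Q$ is a small perturbation of the form of $H_V-E_\star$. Together with (4.2), this shows that $Q|_{X_D}$ is non-degenerate with negative index $n+1$.

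Put $\Phi=\partial_q\psi_{q,E}$ and $Z=\partial_E\psi_{q,E}$. On either side of $b$ we have $L_+\Phi=0$ and $L_+Z=\psi$. At $b$,
$$
\Phi(b)=1,\qquad Z(b)=0,\qquad \Phi'(b^-)-\Phi'(b^+)=R_q .
$$
It follows that
$$
Q(\Phi,u)=R_q\,u(b)\quad(u\in X),\qquad Q(Z,v)=\langle\psi,v\rangle\quad(v\in X_D).
$$
Also $\langle\psi,\Phi\rangle=\frac12N_q=-R_E$ and $\langle\psi,Z\rangle=\frac12N_E$.

We compute the index and nullity of the form
$$
\widehat Q(u,t)=Q(u)-2t\langle\psi,u\rangle\qquad\text{on }X\times\mathbb R
$$
in two ways.

First write $u=v+s\Phi+tZ$, with $s=u(b)$ and $v\in X_D$. The identities above give
$$
\widehat Q=Q(v)+R_qs^2+2R_Est-\tfrac12N_Et^2 .
$$
So $\widehat Q$ has negative index $n+1+n_-(\mathbb K)$ and the nullity of $\mathbb K$.

Next let $e=\psi/\|\psi\|_2^2$, and write $u=u_0+re$ with $u_0\perp\psi$. With $t'=t-Q(u_0,e)-\frac r2Q(e)$ we have
$$
\widehat Q=Q(u_0)-2rt'.
$$
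So $\widehat Q$ has negative index $p+1$ and the nullity of $Q|_{\psi^\perp}$. Comparing the two counts proves the proposition. ∎

### 4.4. The leading power; proof of Proposition 3.3

By (G3),
$$
g(s)-sg'(s)=-2\sigma c|s|^{2\sigma}s+o(|s|^{2\sigma+1}).
$$
Insert this in the second identity of (4.3), for $w$ and for $w_0$, and subtract. The $H^1$ limits found in Section 4.2 give
$$
qR_q-R=q^{2\sigma+1}(\Omega_\star+o(1)).
$$
This is the first formula in (3.2), and the second follows by integration in $q$. It also gives the value of $R_q$ on $\{R=0\}$.

Let $U_E=\phi(\cdot;0,E)$, the solution of the linear problem with $U_E(b)=1$. The function $\rho(E)=U_E'(b)-\kappa$ is real-analytic. The first identity in (4.3), applied with $g=0$, gives
$$
\rho'(E)=-\int_IU_E^2+\frac1{2\kappa},\qquad \rho(E_\star)=0,\qquad\rho'(E_\star)=-\mathcal B_\star. \tag{4.4}
$$

Since $\|g'(w)\|_\infty=O(q^{2\sigma})$, we have $\phi=U_E+O(q^{2\sigma})$ in $H^1(I)$. Integration in $q$ gives the same for $w/q$. The free problem is treated identically, so
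$$
R_E=q\big(\rho'(E)+O(q^{2\sigma})\big).
$$

If $\mathcal B_\star=0$, the analytic function $\rho$ vanishes at least to second order at $E_\star$. Hence $\rho'^2\le C|\rho|$ nearby. On $\{R=0\}$, (3.2) gives $\rho=O(q^{2\sigma})$. Therefore $R_E^2=O(q^{2\sigma+2})$. ∎

### 4.5. Two-soliton states; proof of Theorem 1.4

Let $\phi$ be the solution of $L_+\phi=0$ that equals $\psi'$ on $(-\infty,-b)$. It decays at $-\infty$, and it vanishes at the center of the left soliton. Moreover,
$$
\frac{\phi'(-b)}{\phi(-b)}=\frac{\kappa^2\psi-g(\psi)}{\psi'}\bigg|_{x=-b}\longrightarrow-\gamma_\star\qquad(\delta\to0).
$$
Since $g'(\psi)\to0$ uniformly on $[-b,b]$, the function $\phi/\phi(-b)$ tends to $U_\star/U_\star(-b)$ in $C^1[-b,b]$. So $\phi$ has $n$ further zeros in $(-b,b)$.

By Sturm's theorem, $Q$ has $n+1$ negative directions in $H_0^1(-\infty,b)$. By (4.2) it has one more in $H^1_0(b,\infty)$. A single constraint removes at most one of these. Thus $p\ge n+1>n_-(L_-)$, and Theorem 2.1(2) applies. ∎

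## 5. Islands of stability; proof of Theorem 1.5

Let $B$ be a closed ball about the origin containing the supports of $V_0$ and $W$. Put
$$
G_\kappa(x)=\frac{e^{-\kappa|x|}}{4\pi|x|},\qquad \ell(u)=\int V_0U_0u,\qquad P=\int U_0^4,\qquad\langle x\rangle=(1+|x|^2)^{1/2}.
$$
Constants in this section depend only on $V_0$ and $W$. By Liouville's theorem, $U_0=-G_0*(V_0U_0)$. Consequently,
$$
U_0=|x|^{-1}+O(|x|^{-2}),\qquad \ell(1)=-4\pi,\qquad \ell(U_0)=-\|\nabla U_0\|_2^2\neq0 .
$$

### 5.1. The linear problem

Let $Q_0(u)=\int|\nabla u|^2+V_0u^2$. For real $u\in C_c^\infty$,
$$
Q_0(u)=\int U_0^2\,|\nabla(u/U_0)|^2 .
$$
By Fatou's lemma, $Q_0$ dominates the right side on $\dot H^1$. So $Q_0\ge0$, and its kernel is spanned by $U_0$. It is a compact perturbation of the Dirichlet form, and $\int\nabla U_0\cdot\nabla u=-\ell(u)$. Hence, for some $c_0>0$,
$$
Q_0(u)\ge c_0\|\nabla u\|_2^2\qquad\text{if }u\in\dot H^1,\ \ell(u)=0. \tag{5.1}
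$$

For $u=aU_0+v$ with $\ell(v)=0$, it follows that
$$
Q_0(u)+\tau\int Wu^2\ge(c_0-C\tau)\|\nabla v\|_2^2+4\pi\tau a^2-C\tau|a|\|\nabla v\|_2\ge0
$$
when $\tau\ge0$ is small. Thus $H_V\geq0$.

Consider the analytic family $\mathcal T(\kappa,\tau)h=h+G_\kappa*(Vh)$ of Fredholm operators of index zero on $C(B)$. An element of $\ker\mathcal T(0,0)$ extends to an $\dot H^1$ solution of $H_{V_0}h=0$, so this kernel is spanned by $U_0$. Since $\ell\circ\mathcal T(0,0)=0$, the range is $\ker\ell$.

As $\ell(U_0)\ne0$, zero is an algebraically simple eigenvalue of $\mathcal T(0,0)$. By first-order perturbation theory and (1.4), it moves to
$$
-\frac{4\pi(\kappa+\tau)}{\ell(U_0)}+O(|\kappa|^2+\tau^2).
$$
This vanishes at a real point $\kappa=-\gamma$ with $\gamma=\tau+O(\tau^2)$. The null vector satisfies the resonance equation $U=-G_{-\gamma}*(VU)$. Part 1 is proved.

Since $\ell(G_0*U_0^3)=-P\ne0$, the map
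$$
T_0(h,\varepsilon)=h+G_0*(V_0h)-\varepsilon\,G_0*U_0^3 \tag{5.2}
$$
is an isomorphism from $\{h\in C(B):\ell(h)=0\}\times\mathbb C$ onto $C(B)$.

### 5.2. Construction of the branch

We allow complex $\kappa$, so that Cauchy's estimates will control derivatives of the error terms. Fix a small $k>0$ with $k\ge\tau$, and set
$$
D_k=\{\kappa\in\mathbb C:|\kappa-k|<k/4\},\qquad \Lambda=\log(1/k).
$$
For $\psi=\sqrt\varepsilon\,u$, equation (1.2) becomes
$$
u+G_\kappa*(Vu)=\varepsilon\,G_\kappa*u^3. \tag{5.3}
$$

The first approximation is $u_\kappa=-G_\kappa*(V_0U_0)$. For $\kappa\in D_k$,
$$
u_\kappa=U_0-\kappa+O(k^2)\ \text{ on }B,\qquad u_\kappa=e^{-\kappa|x|}\big(U_0+O(k\langle x\rangle^{-1})\big)\ \text{ on }\mathbb R^3. \tag{5.4}
$$
The first formula follows by expanding $G_\kappa$. The second holds because $|x-y|-|x|$ is bounded for $y\in B$.

Let $Y_k$ be the Banach space of continuous functions with finite norm
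$$
\|v\|_k=\sup_x\frac{\langle x\rangle e^{k|x|/2}}{\log(2+|x|)}\,|v(x)| .
$$
We have $|G_\kappa(x-y)|e^{-k|y|}\le G_0(x-y)e^{-k|x|/2}$. Newton's theorem gives $G_0*\langle\cdot\rangle^{-3}\le C\langle x\rangle^{-1}\log(2+|x|)$. Together these yield
$$
\|G_\kappa*h\|_k\le C\,\big\|\langle x\rangle^3e^{k|x|}h\big\|_\infty. \tag{5.5}
$$

Write $u=u_\kappa+v$ with $\ell(v)=0$. Then (5.3) reads $T_\kappa(v,\varepsilon)=\mathcal F(v,\varepsilon)$, where
$$
\begin{aligned}
T_\kappa(v,\varepsilon)&=v+G_\kappa*(V_0v)-\varepsilon\,G_\kappa*u_\kappa^3,\\
\mathcal F(v,\varepsilon)&=G_\kappa*\big[V_0(U_0-u_\kappa)-\tau Wu+\varepsilon(u^3-u_\kappa^3)\big].
\end{aligned}
$$

The restriction of $T_\kappa(v,\varepsilon)$ to $B$ depends only on $(v|_B,\varepsilon)$. As $k\to0$, this restricted operator converges in norm to (5.2). To solve $T_\kappa(v,\varepsilon)=h$, we first solve on $B$ and then use the equation to define $v$ outside $B$. By (5.5), this gives an inverse
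$$
T_\kappa^{-1}:Y_k\to(Y_k\cap\ker\ell)\times\mathbb C
$$
whose norm is bounded uniformly in $k$ and $\kappa\in D_k$.

By (5.4), $T_\kappa^{-1}\mathcal F(0,0)$ has norm at most $Ak/2$, for a constant $A$. Consider the ball $\|v\|_k+|\varepsilon|\le2Ak$. Since $\log(2+|x|)e^{-k|x|/6}\le C\Lambda$ and $k\Lambda$ is small, on this ball
$$
|u|\le C\langle x\rangle^{-1}e^{-k|x|/3},\qquad |u_1^3-u_2^3|\le C\Lambda\|v_1-v_2\|_k\langle x\rangle^{-3}e^{-k|x|}. \tag{5.6}
$$
So $T_\kappa^{-1}\mathcal F$ has Lipschitz constant $O(k\Lambda)\le\frac12$ there. It has a unique fixed point in the ball, and this point satisfies
$$
\|v\|_k+|\varepsilon|\le Ak. \tag{5.7}
$$
All the maps involved are holomorphic in $\kappa\in D_k$. Hence so is the fixed point, and it is real for real $\kappa$.

If $k<k'$ and $D_k$ meets $D_{k'}$, then $k'<2k$ and $\|\cdot\|_k\le\|\cdot\|_{k'}$. By (5.7) and uniqueness, the two solutions agree on the overlap. They therefore form a single analytic branch.

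### 5.3. Expansion of the mass

Apply $\ell$ to (5.3), and use $G_\kappa*(V_0U_0)=-u_\kappa$. By (5.4), (5.7) and (1.4),
$$
\varepsilon\int u_\kappa u^3=\int V_0(u_\kappa-U_0)u+\tau\int Wu_\kappa u=4\pi(\kappa+\tau)+O(k^2). \tag{5.8}
$$

The function $\langle x\rangle^{-4}\log(2+|x|)$ is integrable on $\mathbb R^3$. So (5.4), (5.6) and (5.7) show that both $\int u_\kappa u^3$ and $\int u^4$ equal
$$
\begin{aligned}
\int U_0^4e^{-4\kappa|x|}dx+O(k)&=P-4\pi\int_1^\infty\frac{1-e^{-4\kappa r}}{r^2}\,dr+O(k)\\
&=P-16\pi\kappa\Lambda+O(k).
\end{aligned} \tag{5.9}
$$
For the last step, split the integral at $r=1/k$.

In particular $\varepsilon>0$ for real $\kappa$. Thus $\psi_\kappa=\sqrt\varepsilon\,u$ is a real bound state, and by (5.3) it is analytic in $\kappa$ with values in $H^2$.

Define $S(\kappa)=\frac12\varepsilon^2\int u^4$, which is holomorphic on $D_k$. Since $16\pi/P=\frac23\beta$, formulas (5.8) and (5.9) give
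$$
S(\kappa)/\mathcal N_\star=(\kappa+\tau)^2+\tfrac23\beta\Lambda\kappa^3+O(k^3+\tau k^2\Lambda)\qquad\text{on }D_k .
$$

For real $\kappa$, $S$ is the value of the action $\int|\nabla\psi|^2+(V+\kappa^2)\psi^2-\frac12\psi^4$ at its critical point $\psi_\kappa$. Therefore $\mathcal N=S'/(2\kappa)$.

Note that $\Lambda$ is constant on $D_k$. By Cauchy's estimate, on the concentric disc of half the radius,
$$
\frac{S'(\kappa)}{2\kappa\,\mathcal N_\star}=1+\frac\tau\kappa+\beta\Lambda\kappa+O(k+\tau\Lambda).
$$
At $\kappa=k$ this is (1.5). Applying Cauchy's estimates once more, we obtain
$$
\frac{\mathcal N'(k)}{\mathcal N_\star}=\beta\Lambda\big(1+O(\Lambda^{-1})\big)-\frac\tau{k^2}\big(1+O(k\Lambda)\big), \tag{5.10}
$$
$$
\frac{\mathcal N''(k)}{\mathcal N_\star}=\frac{2\tau}{k^3}\big(1+O(k\Lambda)\big)+O(k^{-1}). \tag{5.11}
$$

### 5.4. Spectra of $L_\pm$ and stability

Take $\kappa=k$. By (5.6) and (5.7), $\tau|W|+3\psi_k^2\le Ck|x|^{-2}$. Hardy's inequality and (5.1) give
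$$
\langle L_\pm h,h\rangle\ge(c_0-Ck)\|\nabla h\|_2^2+k^2\|h\|_2^2\qquad\text{if }\ell(h)=0 .
$$
So each of $L_\pm$ has at most one non-positive eigenvalue, counted with multiplicity.

Since $L_-\psi_k=0$, the function $\psi_k$ is the simple ground state of $L_-$. It is positive on $B$, and hence everywhere. This completes part 2.

Since $\langle L_+\psi_k,\psi_k\rangle=-2\int\psi_k^4<0$, we have $n_-(L_+)=1$ and $\ker L_+=\{0\}$. By Theorem 2.1(3) with $E=-k^2$, the state is stable if $\mathcal N'(k)>0$ and unstable if $\mathcal N'(k)<0$.

Fix $\kappa_0$ small. For $\tau=0$, (5.10) is positive on $(0,\kappa_0]$, which proves part 3.

For $0<\tau\le\tau_0$, with $\tau_0$ small in terms of $\kappa_0$, (5.10) is negative at $k=\tau$ and positive at $k=\kappa_0$. At any zero,
$$
\tfrac12\beta\Lambda\le\tau/k^2\le2\beta\Lambda,
$$
and then (5.11) is positive. Every critical point of $\mathcal N$ is thus a non-degenerate minimum, so there is exactly one, $\kappa_c$.

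These bounds force $\kappa_c\to0$ as $\tau\to0$. Then (5.10) gives $\beta\kappa_c^2\log(1/\kappa_c)\sim\tau$. Together with (1.5), this yields (1.6).

Finally, (1.5) at $\kappa_0$ allows the choice $\mathcal N_1=\mathcal N_\star\big(1+\frac12\beta\kappa_0\log(1/\kappa_0)\big)$. This proves part 4. ∎

## 6. Discussion and future directions

In one dimension, the matrix $\mathbb K$ contains both the sign of the translation eigenvalue and the slope condition, and no formula for the soliton is needed to compute it. In three dimensions, stability comes from the term $\beta\kappa\log(1/\kappa)$ in (1.5). This term is produced by the $1/|x|$ tail of the resonance mode, so its sign does not depend on the shape of the potential.

The following cases are not decided here.

1. *Transition states.* Rule (K) is silent when $\mathbb K$ is positive semidefinite and singular. For $\mathcal B_\star\ne0$ this occurs only at states with $\nu=0$.
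2. *Sign-changing modes inside the wedge.* If $n\ge1$ and $\mathbb K$ is positive definite, then $p=n_-(L_-)=n$. These states are not local energy minimizers at fixed mass, but the index count does not prove instability.
3. *The rest of the three-dimensional branch.* Theorem 1.5 locates the lower edge of the island. It does not locate the upper edge, and it does not cover $\kappa\le\tau$.

## Appendix A. Proof of Theorem 2.1(2)

Write $\Psi=e^{-iEt}(\psi+v_1+iv_2)$. The linearized equation is $\dot v=\mathcal Av$, where
$$
\mathcal A=J\mathcal L,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \mathcal L=\operatorname{diag}(L_+,L_-).
$$
Let $j=n_-(L_-)<p$.

**Step 1: a positive eigenvalue.** The operator $L_-$ has a bounded inverse on $\psi^\perp$. For $\lambda\ge0$, consider on $X\cap\psi^\perp$ the form
$$
Q(u)+\lambda^2\langle L_-^{-1}u,u\rangle .
$$
Its essential spectrum lies in $[-E,\infty)$, because $L_-^{-1}$ is non-negative up to finite rank. Its $(j+1)$-st min–max value is continuous in $\lambda$ and negative at $\lambda=0$.

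The positive spectral subspace of $L_-$ has codimension $j$ in $\psi^\perp$. On it the form is at least $(2\lambda-\|L_+-L_-\|)\|u\|_2^2$. So the same min–max value is positive for large $\lambda$, and it vanishes at some $\lambda>0$.

For this $\lambda$ there are $u\ne0$ and $a\in\mathbb R$ with $L_+u+\lambda^2L_-^{-1}u=a\psi$. Then $(u,\ \lambda L_-^{-1}u-a\psi/\lambda)$ is an eigenvector of $\mathcal A$ with eigenvalue $\lambda$.

**Step 2: growth of the linear flow.** We use [LZ, Theorem 2.2]. Its hypotheses hold when $J$ is anti-self-dual, $\mathcal L:X\to X^*$ is bounded and symmetric, and $X$ splits into a finite-dimensional negative subspace, a finite-dimensional kernel and a uniformly positive subspace of $\mathcal L$. This is our situation.

The theorem states that $X$ is the direct sum of a finite-dimensional invariant subspace, on which the spectrum of $J\mathcal L$ has positive real part, and a closed invariant subspace, on which $e^{tJ\mathcal L}$ grows at most polynomially for $t\ge0$.

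Let $\lambda$ now be an eigenvalue of maximal real part $\lambda_0>0$, with eigenvector $\xi$, chosen real if $\lambda$ is real. Then
$$
\|e^{t\mathcal A}\|\le Ce^{(1+\alpha/4)\lambda_0t}\qquad(t\ge0) \tag{A.1}
$$
on $X$. For large real $z$, the map $\mathcal A-z:X\to X^*$ is an isomorphism commuting with the flow. So (A.1) holds on $X^*$, and by interpolation on $L^2$.

**Step 3: orbital instability.** We follow the scheme of [GSS2, GO]. Suppose the state is stable, and take $v(0)=\eta\operatorname{Re}\xi$ with $\eta>0$ small. Then $v$ remains bounded in $H^1$, uniformly in $\eta$. By (G1), the nonlinear remainder has $L^2$ norm at most
$$
C\|v\|_\infty^\alpha\|v\|_2\le C\|v\|_2^{1+\alpha/2}.
$$

Duhamel's formula, (A.1) and a continuity argument give
$$
\big\|v(t)-\eta\operatorname{Re}(e^{\lambda t}\xi)\big\|_2\le C\big(\eta e^{\lambda_0t}\big)^{1+\alpha/2}
$$
as long as $\eta e^{\lambda_0t}\le\theta$. Here $\theta$ is small and independent of $\eta$.

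The real span of $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$ meets $\mathbb R\,i\psi\subset\ker\mathcal A$ only at zero. So at the time when $\eta e^{\lambda_0t}=\theta$, the linear term is at distance at least $c_1\theta$ from this line, for some $c_1>0$.

Within distance $O(\theta)$ of $\psi$, the phase orbit differs from its tangent line $\psi+\mathbb R\,i\psi$ by $O(\theta^2)$. The $L^2$ distance from $\psi+v(t)$ to the orbit is therefore at least $c_1\theta-C\theta^{1+\alpha/2}\ge c_1\theta/2$. Letting $\eta\to0$ contradicts stability. ∎
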